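\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{definition*}{Definition}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\fM{\mathfrak{M}}
\def\fW{\mathfrak{W}}
\DeclareMathOperator{\mg}{mg}
\DeclareMathOperator{\ord}{ord}

\title[Ultradifferentiable powers: a pointwise approach]
{Joris's theorem in ultradifferentiable classes: a pointwise approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nenning, Rainer, and Schindl proved that a function lies in the
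ultradifferentiable class of an admissible weight matrix as soon as two
consecutive powers of it do. Their proof rests on almost analytic extension,
holomorphic approximation, and $\overline\partial$-estimates. We deduce the
theorem from one inequality for the coefficients of a formal power series, which
is proved by summing over the roots of a polynomial. The argument covers Roumieu
and Beurling classes in every dimension, and it reproves Joris's theorem for
smooth functions on the way. Of the conditions that make up admissibility it
uses only moderate growth. In particular, the result holds for all
Braun--Meise--Taylor classes, whether or not the weight function is concave.
\end{abstract}

\maketitle

\section{Introduction}

Joris \cite{Joris} discovered that smoothness of two consecutive powers $f^j$ and
$f^{j+1}$ forces smoothness of $f$; see \cite{DKP} for complex valued $f$.
Amemiya and Masuda \cite{AM} found a short ring-theoretic proof. A complex
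analytic proof was outlined by the MathOverflow contributor fedja \cite{fedja},
and Thilliez \cite{Thilliez} adapted it to Denjoy--Carleman classes of Roumieu
type. Nenning, Rainer, and Schindl extended this method to classes defined by
weight matrices in \cite{NRS1}, and they removed the remaining restrictions on
the dimension in \cite[Theorem 1.1]{NRS2}.

All proofs of the ultradifferentiable statement that we know of follow one plan.
Almost analytic extension \cite{Dynkin,FNRS} and a $\overline\partial$-problem
provide holomorphic approximations of $f^j$ and $f^{j+1}$ on shrinking ellipses.
Their quotient is regularized and then made holomorphic by solving a second
$\overline\partial$-problem, which requires delicate estimates. Finally, the three
lines theorem and a telescoping series turn the rate of approximation into bounds
for the derivatives of $f$.

The proof in this note needs none of these steps. We show that the $k$-th Taylor
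coefficient of $f$ at a point is controlled by the Taylor coefficients of $f^j$
and $f^{j+1}$ of order at most $j(j+2)k$ \emph{at the same point}
(Lemma \ref{lem:key}). Since the order is linear in $k$, moderate growth absorbs
the loss, and the theorem follows by rescaling. Apart from standard calculus, we
use only the fundamental theorem of algebra and the polarization inequality.
Joris's theorem itself is not assumed.

Some ideas are taken from the earlier proofs. That approximations $G$, $H$ of
$f^j$, $f^{j+1}$ nearly satisfy $H^j=G^{j+1}$ at complex points, so that $H$ is
small wherever $G$ is, comes from \cite{fedja,Thilliez}. The passage to several
variables by uniform estimates on lines and polarization comes from \cite{NRS2}.
Formal power series were used for the smooth case, in a qualitative way, in
\cite{AM}. The new ingredients are the identity \eqref{eq:identity}, obtained in
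the manner of Newton's formulas for power sums, and the inequality it implies.

After fixing notation in Sections \ref{sec:classes} and \ref{sec:weights}, we
state the results in Section \ref{sec:results}. Section \ref{sec:proof} contains
the complete proof of the main theorem. Section \ref{sec:Banach} records the
infinite dimensional version, and Section \ref{sec:concave} discusses non-concave
weight functions.

\subsection{Ultradifferentiable classes} \label{sec:classes}

We keep the notation of \cite{NRS2}. For an open set $U\subseteq\R^d$, a smooth
function $f:U\to\C$, a subset $K\subseteq U$, a positive sequence
$M=(M_k)_{k\ge0}$, and $\rho>0$, put
\[
  \|f\|^M_{K,\rho}:=\sup_{x\in K}\,\sup_{k\in\N}\frac{\|f^{(k)}(x)\|}{\rho^kM_k},
\]
where $\|f^{(k)}(x)\|$ is the norm of the $k$-th Fr\'echet derivative as a
$k$-linear form. Given a family $\fM$ of positive sequences, $f$ lies in the
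\emph{Roumieu class} $\cE^{\{\fM\}}(U)$ if for each compact $K\subseteq U$ this
quantity is finite for some $M\in\fM$ and some $\rho>0$. It lies in the
\emph{Beurling class} $\cE^{(\fM)}(U)$ if the quantity is finite for every compact
$K\subseteq U$, every $M\in\fM$, and every $\rho>0$. Taking $K=U$ instead defines
the global classes $\cB^{\{\fM\}}(U)$ and $\cB^{(\fM)}(U)$. Square brackets stand
for either type.

Writing $d_v^kf(x):=\partial_t^kf(x+tv)|_{t=0}$, we have the polarization
inequality
\begin{equation} \label{eq:polarization}
  \|f^{(k)}(x)\|\le(2e)^k\sup_{\|v\|\le1}|d_v^kf(x)|,
\end{equation}
valid for smooth functions on open subsets of any Banach space; see
\cite[7.13.1]{KM}.

\subsection{Weight matrices of moderate growth} \label{sec:weights}

A \emph{weight sequence} is a positive log-convex sequence $M$ such that
$M_0=1\le M_1$ and $M_k^{1/k}\to\infty$. Log-convexity and $M_0=1$ give
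\begin{equation} \label{eq:logconvex}
  M_\ell\le M_n^{\ell/n},\quad 0\le\ell\le n,\ n\ge 1.
\end{equation}
A \emph{weight matrix} is a family of weight sequences any two of which are
pointwise comparable. For two weight sequences let
\[
  \mg(M,N):=\sup_{k,\ell\ge0,\ k+\ell\ge1}
  \Big(\frac{M_{k+\ell}}{N_kN_\ell}\Big)^{1/(k+\ell)}.
\]

\begin{definition*}
A weight matrix $\fM$ has \emph{[moderate growth]} if
\begin{itemize}
  \item $\forall M\in\fM\ \exists N\in\fM:\mg(M,N)<\infty$ in the Roumieu case,
  \item $\forall M\in\fM\ \exists N\in\fM:\mg(N,M)<\infty$ in the Beurling case.
\end{itemize}
\end{definition*}

\begin{remark*}
The [admissible] weight matrices of \cite{NRS2} are, by definition, those of
[moderate growth] that satisfy two further conditions: $(M_k/k!)^{1/k}\to\infty$
for all $M\in\fM$, and a comparison between two counting functions
$\overline\Gamma$ and $\underline\Gamma$ attached to the sequences $(M_k/k!)$.
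We shall use neither of these.
\end{remark*}

\subsection{Main results} \label{sec:results}

By the preceding remark, the following theorem contains
\cite[Theorem 1.1]{NRS2}.

\begin{theorem} \label{thm:main}
Suppose that $\fM$ is a weight matrix of [moderate growth], $U\subseteq\R^d$ is
open, and $j\ge1$ is an integer. For every function $f:U\to\C$,
\[
  f^j,\,f^{j+1}\in\cE^{[\fM]}(U)\quad\Longrightarrow\quad f\in\cE^{[\fM]}(U).
\]
The same implication holds for $\cB^{[\fM]}(U)$.
\end{theorem}

Moderate growth cannot be omitted, even if $\fM$ consists of a single sequence;
see \cite[Remark 2.2.3]{Thilliez}.

Let $\omega:[0,\infty)\to[0,\infty)$ be a \emph{weight function}. This means that
$\omega$ is continuous and non-decreasing, $\varphi(u):=\omega(e^u)$ is convex on
$[0,\infty)$, and $\omega(2t)=O(\omega(t))$, $\omega(t)=o(t)$,
$\log t=o(\omega(t))$ as $t\to\infty$. With the usual normalization
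$\omega|_{[0,1]}=0$ and $\varphi^*(y):=\sup_{u\ge0}(uy-\varphi(u))$, the sequences
$W^x_k:=\exp(\varphi^*(xk)/x)$, $x>0$, form a weight matrix $\fW$ such that
$W^x_{k+\ell}\le W^{2x}_kW^{2x}_\ell$, and the Braun--Meise--Taylor class
$\cE^{[\omega]}(U)$ equals $\cE^{[\fW]}(U)$; see \cite[Section 5]{RS}. So
Theorem \ref{thm:main} has the following special case, which is
\cite[Corollary 1.2]{NRS2} if $\omega$ is concave.

\begin{corollary} \label{cor:omega}
For every weight function $\omega$, every open $U\subseteq\R^d$, every $j\ge1$,
and every $f:U\to\C$ with $f^j,f^{j+1}\in\cE^{[\omega]}(U)$, we have
$f\in\cE^{[\omega]}(U)$.
\end{corollary}

\section{Proof} \label{sec:proof}

The integer $j\ge1$ is fixed throughout.

\subsection{An inequality for power series}

For a formal power series $F=\sum_{\ell\ge0}a_\ell z^\ell\in\C[[z]]$ we write
$|F|_n:=|a_0|+\dots+|a_n|$.

\begin{lemma} \label{lem:key}
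Let $k\ge1$ and $n\ge j(j+2)k$ be integers. Every
$F=\sum_{\ell\ge0}a_\ell z^\ell\in\C[[z]]$ satisfies
\[
  |a_k|\le5n\,\max\big\{|F^j|_n^{1/j},\ |F^{j+1}|_n^{1/(j+1)}\big\}.
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $a_0$ and positively homogeneous of degree one in
$F$. So we may assume that $a_0\ne0$ and that the maximum equals $1$. Put
\[
  p:=jk+1,\qquad q:=p+k,\qquad\text{so that}\quad (j+1)p=jq+1
  \quad\text{and}\quad jq\le n.
\]
Let $G$ and $H=\sum_{\ell=0}^nc_\ell z^\ell$ be the polynomials obtained from $F^j$
and $F^{j+1}$ by deleting the terms of degree greater than $n$. The polynomial
\[
  P:=G-z^p
\]
has $P(0)=a_0^j\ne0$ and at most $n$ roots $\zeta$, counted with multiplicity. We
claim that
\begin{equation} \label{eq:identity}
  a_k=\frac{jq}{j+1}\,c_q+\sum_{P(\zeta)=0}T(\zeta),\qquad\text{where}\quad
  T(\zeta):=\sum_{\ell=0}^{q-1}c_\ell\,\zeta^{\ell-q}.
\end{equation}

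To see this, we compute the coefficient of $z^{q-1}$ in $HP'/P\in\C[[z]]$ in two
ways. First,
\[
  \frac{P'}{P}=\sum_\zeta\frac1{z-\zeta}
  =-\sum_\zeta\sum_{\ell\ge0}\zeta^{-\ell-1}z^\ell,
\]
so the coefficient is $-\sum_\zeta T(\zeta)$. Second, $HP'/P$ agrees modulo $z^n$,
and hence modulo $z^q$, with
\[
  F^{j+1}\,\frac{jF^{j-1}F'-pz^{p-1}}{F^j-z^p}
  =\frac{j}{j+1}\,(F^{j+1})'+\frac{z^{p-1}(jzF'-pF)}{1-z^pF^{-j}}.
\]
The last denominator affects only terms of degree at least $2p-1\ge q$. So the
coefficient also equals $\frac{jq}{j+1}c_q+(jk-p)a_k$. As $jk-p=-1$, this proves
\eqref{eq:identity}.

Next we show that $|T(\zeta)|\le4$ for each root $\zeta$. If $|\zeta|\ge1$, then
$|T(\zeta)|\le|H|_n\le1$. Let $|\zeta|<1$. Both $H^j$ and $G^{j+1}$ agree with
$F^{j(j+1)}$ modulo $z^{n+1}$, and for each of these two polynomials the moduli of
all coefficients add up to at most $1$. Hence
$|H(\zeta)^j-G(\zeta)^{j+1}|\le2|\zeta|^{n+1}$. Since $G(\zeta)=\zeta^p$, we get
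\[
  |H(\zeta)|^j\le|\zeta|^{(j+1)p}+2|\zeta|^{n+1}\le3|\zeta|^{jq},
\]
and therefore
\[
  |T(\zeta)|=\Big|\frac{H(\zeta)}{\zeta^q}
  -\sum_{\ell=q}^nc_\ell\,\zeta^{\ell-q}\Big|\le3+1.
\]
Now \eqref{eq:identity} gives $|a_k|\le q+4n\le5n$.
\end{proof}

Suppose that $f$ is a function such that $t\mapsto f(x+tv)$ is smooth near $t=0$.
Applied to the Taylor series of $t\mapsto f(x+stv)$, where $s>0$, the lemma reads
\begin{equation} \label{eq:pointwise}
  \frac{s^k|d_v^kf(x)|}{k!}\le5n\max_{i\in\{j,j+1\}}
  \Big(\sum_{\ell=0}^n\frac{s^\ell|d_v^\ell(f^i)(x)|}{\ell!}\Big)^{1/i}
\end{equation}
for $k\ge1$ and $n\ge j(j+2)k$. The choice $s=1$ will give smoothness of $f$, and a
choice depending on $k$ will give the ultradifferentiable bounds.

\subsection{Smoothness}

\begin{proposition}[Joris's theorem] \label{prop:smooth}
If $U\subseteq\R^d$ is open and $f:U\to\C$ is such that $g:=f^j$ and $h:=f^{j+1}$
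are smooth, then $f$ is smooth.
\end{proposition}

\begin{proof}
Let $d=1$. As usual, we treat flat and non-flat points separately. From
$h^j=g^{j+1}$ we see that the orders of vanishing satisfy
$j\ord_xh=(j+1)\ord_xg$. In particular, $g$ and $h$ vanish to infinite order on the
same closed subset $Z$ of $U$. If $x_0\in U\setminus Z$ and $m:=\ord_{x_0}g$, then
$g=(x-x_0)^mg_1$ and $h=(x-x_0)^mh_1$ with $g_1$, $h_1$ smooth and $g_1(x_0)\ne0$.
We have $f=h_1/g_1$ near $x_0$ (if $m>0$, both sides vanish at $x_0$). Thus $f$ is
smooth on $U\setminus Z$.

Define $u_k:=f^{(k)}$ on $U\setminus Z$ and $u_k:=0$ on $Z$, so that $u_0=f$. If
$x_0\in Z$, then $g$, $h$, and each of their derivatives are
$O(|x-x_0|^{2(j+1)})$ as $x\to x_0$. Hence $u_k(x)=O(|x-x_0|^2)$, by
\eqref{eq:pointwise} with $s=1$ if $k\ge1$ and by $|f|^j=|g|$ if $k=0$. So
$u_k'(x_0)$ exists and equals $0=u_{k+1}(x_0)$. It follows that $u_k'=u_{k+1}$ on
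all of $U$ for every $k$, and $f$ is smooth.

Now let $d$ be arbitrary. The function $f$ is continuous, because $f=h/g$ where
$g\ne0$ and $|f|^j=|g|$ everywhere. By the case $d=1$, it is smooth along every
line. By \eqref{eq:pointwise} with $s=1$, each $d_v^kf$ is locally bounded,
uniformly for $\|v\|\le1$. For a standard mollifier $\chi_\varepsilon$ we may
therefore differentiate under the integral sign and obtain
$d_v^k(f*\chi_\varepsilon)=(d_v^kf)*\chi_\varepsilon$. In view of
\eqref{eq:polarization}, each derivative of $f*\chi_\varepsilon$ stays bounded on
compact subsets of $U$ as $\varepsilon\to0$. Since $f*\chi_\varepsilon\to f$
locally uniformly, $f$ is smooth by the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} \label{sec:mainproof}

\begin{proposition} \label{prop:bound}
Let $M$ be a weight sequence, $L\ge j(j+2)$ an integer, $\rho>0$, and $A\ge1$. Let
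$f:U\to\C$ be smooth and let $K\subseteq U$ be any subset. If
$\|f^j\|^M_{K,\rho}\le A$ and $\|f^{j+1}\|^M_{K,\rho}\le A$, then
\[
  \|f^{(k)}(x)\|\le5LA\,(4e^2\rho)^k\,M_{Lk}^{1/L},\quad x\in K,\ k\in\N.
\]
\end{proposition}

\begin{proof}
The case $k=0$ is clear. For $k\ge1$, $x\in K$, and $\|v\|\le1$ we use
\eqref{eq:pointwise} with
\[
  n:=Lk,\qquad s:=\frac{k}{\rho M_n^{1/n}}.
\]
By \eqref{eq:logconvex}, $s^\ell\rho^\ell M_\ell\le k^\ell$ for $\ell\le n$. So both
sums in \eqref{eq:pointwise} are at most $Ae^k$, and so are their roots, as
$Ae^k\ge1$. Using $k!\le k^k$ and $k\le2^k$, we find
\[
  |d_v^kf(x)|\le5Lk\,Ae^k\,\frac{k!}{k^k}\,\rho^kM_{Lk}^{1/L}
  \le5LA\,(2e\rho)^kM_{Lk}^{1/L}.
\]
It remains to apply \eqref{eq:polarization}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:smooth}, $f$ is smooth. Fix $r\in\N$ with
$L:=2^r\ge j(j+2)$. Consider a chain $M^{(0)},\dots,M^{(r)}$ in $\fM$ such that
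\[
  C:=\max_{0\le i<r}\mg(M^{(i)},M^{(i+1)})<\infty.
\]
Then $(M^{(i)}_{2\ell})^{1/(2\ell)}\le C\,(M^{(i+1)}_\ell)^{1/\ell}$ for all
$\ell\ge1$, and $r$ applications of this inequality give
$(M^{(0)}_{Lk})^{1/L}\le C^{rk}M^{(r)}_k$. With $D:=4e^2C^r$,
Proposition \ref{prop:bound} yields
\begin{equation} \label{eq:final}
  \|f\|^{M^{(r)}}_{K,D\rho}\le5L\,
  \max\big\{1,\ \|f^j\|^{M^{(0)}}_{K,\rho},\ \|f^{j+1}\|^{M^{(0)}}_{K,\rho}\big\}
\end{equation}
for all $K\subseteq U$ and all $\rho>0$. Let $K$ be compact, or let $K=U$ in the
case of the global classes.

\emph{Roumieu case.} As $\fM$ is totally ordered, there are $M^{(0)}\in\fM$ and
$\rho>0$ for which the right-hand side of \eqref{eq:final} is finite. Moderate
growth provides a chain that starts at $M^{(0)}$, and so
$\|f\|^{M^{(r)}}_{K,D\rho}<\infty$.

\emph{Beurling case.} Let $M\in\fM$ and $\sigma>0$ be given. Moderate growth
provides a chain that ends at $M^{(r)}=M$. Then \eqref{eq:final} with
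$\rho:=\sigma/D$ shows that $\|f\|^M_{K,\sigma}<\infty$.
\end{proof}

\section{Banach spaces and convenient vector spaces} \label{sec:Banach}

The set $K$ is the same on both sides of \eqref{eq:final}, and the constants do not
depend on the dimension. Hence \cite[Theorems 3.2 and 3.3]{NRS2} follow as well,
with no localization argument.

On open subsets of a Banach space the classes are defined exactly as in
Section \ref{sec:classes}. If $U$ is a $c^\infty$-open subset of a convenient vector
space $E$ (see \cite{KM}), then $f\in\cE^{[\fM]}(U)$ means that $f$ is smooth along
smooth curves and that $f|_{U\cap E_B}\in\cE^{[\fM]}(U\cap E_B)$ for every closed,
bounded, absolutely convex set $B\subseteq E$. Here $E_B$ is the Banach space
spanned by $B$ and normed by the Minkowski functional of $B$.

\begin{theorem}
The implication for $\cE^{[\fM]}(U)$ in Theorem \ref{thm:main} remains true for
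open subsets $U$ of Banach spaces and for $c^\infty$-open subsets $U$ of convenient
vector spaces.
\end{theorem}

\begin{proof}
By the case $d=1$ of Proposition \ref{prop:smooth}, $f\circ c$ is smooth for every
smooth curve $c$ in $U$. On a Banach space this is equivalent to smoothness of $f$
(see \cite{KM}), and Section \ref{sec:mainproof} applies without change. For a
convenient vector space, apply the Banach space case to each $E_B$.
\end{proof}

\section{Non-concave weight functions} \label{sec:concave}

It is asserted in \cite{NRS2}, after Corollary 1.2 and in Remark 4.3, that the
conclusion of our Corollary \ref{cor:omega} forces $\omega$ to be equivalent to a
concave weight function $\tau$, in the sense that $\omega=O(\tau)$ and
$\tau=O(\omega)$ at infinity. The argument given there derives inverse-closedness of
the class from the implication
$\Phi\circ f\in\cE^{[\omega]}\Rightarrow f\in\cE^{[\omega]}$ for germs $\Phi$ having
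$t\mapsto(1+t)^{-1}-1$ as a component. It thus concerns general analytic germs
$\Phi$, which we do not treat, and it does not apply to $\Phi(t)=(t^j,t^{j+1})$.
Corollary \ref{cor:omega} and the following example show that, for two consecutive
powers, concavity is in fact not necessary.

\begin{remark}
Choose a continuous piecewise linear function $\psi$ on $[0,\infty)$ with slopes
$\frac14$ and $2$ such that $\psi(0)=0$, $\psi(u)\le u/2$, and the slope is $2$ on
disjoint intervals $[\alpha_i,\beta_i]$ with $\beta_i-\alpha_i\to\infty$. It
suffices to precede each of these intervals by a long enough interval of slope
$\frac14$. Put $\omega:=0$ on $[0,1]$ and
$\omega(e^u):=\int_0^ue^{\psi(y)}\,dy$ for $u\ge0$. Then $u\mapsto\omega(e^u)$ is
convex, and $\frac14\le\psi'\le2$ gives
\[
  \tfrac12\,(e^{\psi(u)}-1)\le\omega(e^u)\le4\,(e^{\psi(u)}-1).
\]
Consequently, $\omega$ is a weight function and
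\[
  \frac{e^{-\beta_i}\,\omega(e^{\beta_i})}{e^{-\alpha_i}\,\omega(e^{\alpha_i})}
  \to\infty.
\]
For a concave weight function $\tau$ the quotient $\tau(t)/t$ is non-increasing, so
$\omega$ is not equivalent to any such $\tau$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AM}
I.~Amemiya and K.~Masuda, \emph{On Joris' theorem on differentiability of
functions}, Kodai Math. J. \textbf{12} (1989), 92--97.

\bibitem{DKP}
J.~Duncan, S.~G. Krantz, and H.~R. Parks, \emph{Nonlinear conditions for
differentiability of functions}, J. Analyse Math. \textbf{45} (1985), 46--68.

\bibitem{Dynkin}
E.~M. Dyn'kin, \emph{Pseudoanalytic extension of smooth functions. The uniform
scale}, Amer. Math. Soc. Transl. (2) \textbf{115} (1980), 33--58.

\bibitem{fedja}
fedja, answer to a question on Joris's theorem, MathOverflow, 2018; cited after
\cite{Thilliez}.

\bibitem{FNRS}
S.~F\"urd\"os, D.~N. Nenning, A.~Rainer, and G.~Schindl, \emph{Almost analytic
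extensions of ultradifferentiable functions with applications to microlocal
analysis}, J. Math. Anal. Appl. \textbf{481} (2020), 123451.

\bibitem{Joris}
H.~Joris, \emph{Une $C^\infty$-application non-immersive qui poss\`ede la
propri\'et\'e universelle des immersions}, Arch. Math. (Basel) \textbf{39} (1982),
269--277.

\bibitem{KM}
A.~Kriegl and P.~W. Michor, \emph{The convenient setting of global analysis},
Math. Surveys Monogr., vol.~53, Amer. Math. Soc., Providence, RI, 1997.

\bibitem{NRS1}
D.~N. Nenning, A.~Rainer, and G.~Schindl, \emph{Nonlinear conditions for
ultradifferentiability}, J. Geom. Anal. \textbf{31} (2021); arXiv:2102.03871.

\bibitem{NRS2}
D.~N. Nenning, A.~Rainer, and G.~Schindl, \emph{Nonlinear conditions for
ultradifferentiability: a uniform approach}, arXiv:2109.07795. References are to
the arXiv version.

\bibitem{RS}
A.~Rainer and G.~Schindl, \emph{Composition in ultradifferentiable classes}, Studia
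Math. \textbf{224} (2014), 97--131.

\bibitem{Thilliez}
V.~Thilliez, \emph{Functions with ultradifferentiable powers}, Results Math.
\textbf{75} (2020); arXiv:1909.00177.

\end{thebibliography}

\end{document}
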